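\documentclass[letterpaper,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage{algorithm,algorithmic}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\emp}{\Rightarrow}
\newcommand{\taubar}{\overline{\tau}}
\newcommand{\lambar}{\overline{\lambda}}
\newcommand{\lamhat}{\widehat{\lambda}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\Zhat}{\widehat{Z}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\gbf}{\mathbf{g}}
\newcommand{\pbf}{\mathbf{p}}
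\newcommand{\qbf}{\mathbf{q}}
\newcommand{\rbf}{\mathbf{r}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\xbfhat}{\widehat{\mathbf{x}}}
\newcommand{\zbfhat}{\widehat{\mathbf{z}}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Kbf}{\mathbf{K}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Ubf}{\mathbf{U}}
\newcommand{\Vbf}{\mathbf{V}}
\newcommand{\Gam}{\bm{\Gamma}}
\newcommand{\thbf}{\bm{\theta}}

\title{A Short Proof of State Evolution and Parameter Consistency
for Adaptive Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

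\begin{document}

\markboth{State Evolution and Consistency for Adaptive GAMP}{December 2026}
\maketitle

\begin{abstract}
Adaptive generalized approximate message passing (adaptive GAMP) recovers
a vector from componentwise observations of a linear transform while
learning the parameters of the prior and of the channel. Kamilov, Rangan,
Fletcher and Unser showed that, for large i.i.d.\ Gaussian matrices, the
algorithm obeys scalar state evolution equations and its
maximum-likelihood parameter estimates are consistent. Their proof quotes
the state evolution theorem for fixed parameters and then compares two
runs of the algorithm. We give a self-contained proof that needs neither
step. On the span of the iterates, the matrix is described exactly by a
fixed number of nearly Gaussian vectors. Once a law of large numbers has
been applied to these vectors, the analysis is deterministic: each half
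iteration takes one convergent subsequence and one Gaussian integration by
parts. The proof inverts no Gram matrix and uses no non-degeneracy
condition, perturbation of the algorithm or bound on the spectral norm. It
gives almost sure convergence under second-moment assumptions.
\end{abstract}

\section{Introduction} \label{sec:intro}

Suppose that a vector $\xbf\in\R^n$ is observed through
\begin{equation} \label{eq:model}
  \zbf=\Abf\xbf, \qquad y_i=h(z_i,w_i), \quad i=1,\ldots,m,
\end{equation}
where $\Abf$ is a known matrix and $\wbf$ is a disturbance. The
distribution of the components of $\xbf$ and the channel from $z_i$ to
$y_i$ are known only up to parameters $\lambda_x$ and $\lambda_z$. In
compressed sensing, for instance, these may be a sparsity level and a
noise variance.

For known parameters, $\xbf$ can be estimated by approximate message
passing (AMP) \cite{DMM} and its generalization GAMP \cite{Rangan}. The
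adaptive GAMP algorithm of Kamilov, Rangan, Fletcher and Unser \cite{KRFU}
re-estimates the parameters in every iteration, and it contains the
expectation-maximization methods of \cite{VS,KMSSZ}. The main result of
\cite{KRFU} concerns large Gaussian matrices and has two parts. First, the
empirical distributions of the iterates follow a scalar recursion called
\emph{state evolution} (SE) \cite[Thm.~2]{KRFU}. Second,
maximum-likelihood (ML) adaptation recovers identifiable parameters
\cite[Thm.~3]{KRFU}.

The proof in \cite{KRFU} has three layers. The SE theorem for non-adaptive
GAMP, which holds most of the difficulty, is quoted. An induction then
shows that the adaptive algorithm stays close to a non-adaptive one.
Finally, the ML estimate is shown to be continuous in the data. This paper
replaces the first two layers by one short argument, with the following
features:

\begin{itemize}
\item \emph{One probabilistic step.} On the span of the iterates,
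$\sqrt m\Abf$ acts as $\Mbf\Ubf^\T+\Vbf\Nbf^\T$, where $\Ubf$ and $\Vbf$
have orthonormal columns and the rows of $\Mbf$ and $\Nbf$ are empirically
standard Gaussian. This step uses only the measurability of the algorithm,
so adaptation adds nothing to it.

\item \emph{Compactness in place of non-degeneracy.} The coordinates of an
iterate in $\Ubf$ or $\Vbf$ depend on $\Mbf$ and $\Nbf$, and they are hard
to control when the iterates are nearly linearly dependent. We never
compute them. We fix an outcome and pass to a subsequence on which they
converge. By rotation invariance of the Gaussian law, the SE prediction is
the same for every subsequence.

\item \emph{No joint law across iterations.} The induction carries three
limits from one iteration to the next. The memory term of the algorithm
cancels in one line, by Stein's identity.
\end{itemize}

We obtain all conclusions of the two theorems, almost surely and for all
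pseudo-Lipschitz test functions of order two. Our conditions on the
estimation functions and likelihoods are weaker than those in \cite{KRFU}.
The conditions on the channel and on the ML search that \cite{KRFU} leaves
implicit are stated in Section~\ref{sec:main}, with the reasons why they
are needed. Only textbook probability is quoted.

\subsection{Related Literature}

The standard proof of SE is the conditioning method of Bolthausen
\cite{Bolt} and Bayati and Montanari \cite{BM}. It was extended to cover
GAMP by Javanmard and Montanari \cite{JM}, and \cite{FVRS} gives a
detailed exposition. This method follows the joint law of all past
iterates and inverts their Gram matrices. Singular limits must be
excluded, or removed by perturbing the algorithm as in \cite{BMN}. The
tensor programs of Yang \cite{Yang} allow data-dependent scalars within a
conditioning argument, for inputs that have all moments. Both the
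perturbation step and the comparison with a non-adaptive algorithm remain
in use; see \cite{DK} and \cite{NLSS}, respectively.

Three lines of work are closest to ours. Lu \cite{Lu} exposes a Gaussian
matrix along orthonormalized iterates in order to simulate iterative
algorithms, and this representation has also been used to analyze AMP
\cite{CLO}. Our Lemma~\ref{lem:rep} is Lu's construction, extended to
algorithms that also read $\|\Abf\|_F$. Li and Wei \cite{LW1,LW2} write
AMP iterates as random combinations of independent Gaussian vectors plus
residuals, which they bound by uniform concentration. Our identities
\eqref{eq:p} and \eqref{eq:r} are a version of their decomposition. Reeves
\cite{Reeves} couples the iterates to a conditionally Gaussian process.
His is the simplest earlier proof of SE that we know. It treats fixed
Lipschitz functions through a stability estimate, and its bounds assume
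that the covariance across iterations is positive definite. To reach the
theorems of \cite{KRFU} from it, one must still treat singular covariances
and adaptation.

The papers \cite{LW1,LW2,Reeves} give finite-sample bounds, and ours does
not. Our contribution is the pathwise compactness argument of
Appendix~\ref{sec:pfSE}. For the limit theorem, it takes the place of the
uniform concentration, stability and perturbation estimates. The last
step, from SE to consistency, is the classical argument of Wald
\cite{Wald}, as it is in \cite{KRFU}.

\subsection{Outline of the Paper}

Section~\ref{sec:review} recalls the algorithm and its SE equations.
Section~\ref{sec:main} states the two theorems, Section~\ref{sec:ex}
discusses two channels, and Section~\ref{sec:concl} lists some open
points. The proofs are in Appendices~\ref{sec:emp}--\ref{sec:pfML}.

\section{Review of Adaptive GAMP} \label{sec:review}

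Functions act on arrays row by row, and $\av{\cdot}$ is the average over
rows. Dependence on $n$ is usually suppressed. For arrays $\thbf$ with a
fixed number of columns, we write $\thbf\emp\Theta$ if the empirical
distribution of the rows converges weakly to the law of $\Theta$ and its
second moment converges to $\Exp\|\Theta\|^2<\infty$. This is the
$\mathrm{PL}(2)$ convergence of \cite{KRFU}; see Appendix~\ref{sec:emp}.

\subsection{Adaptive GAMP Algorithm}

Algorithm~\ref{algo:gamp} is specified by scalar \emph{estimation
functions} $G_x^t,G_z^t,G_s^t$ and by \emph{adaptation functions}
$H_x^t,H_z^t$ with values in metric spaces $\Lambda_x,\Lambda_z$. The
adaptation functions depend on their vector arguments through the
empirical distribution, so they can also be evaluated at the law of a
random variable. All functions, including $h$, are Borel measurable. A
division by zero may be assigned any fixed value; under the assumptions
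below, it almost surely occurs for only finitely many $n$.

\begin{algorithm}[t]
\caption{Adaptive GAMP \cite{KRFU}} \label{algo:gamp}
\begin{algorithmic}[1]
\REQUIRE $\Abf$, $\ybf$, initial values $\xbfhat^0$, $\tau_x^0$ and
  $\sbf^{-1}=0$.
\FOR{$t=0,1,2,\ldots$}
\STATE $\tau_p^t\gets\|\Abf\|_F^2\,\tau_x^t/m$
\STATE $\pbf^t\gets\Abf\xbfhat^t-\tau_p^t\sbf^{t-1}$
\STATE $\lamhat_z^t\gets H_z^t(\pbf^t,\ybf,\tau_p^t)$
\STATE $\zbfhat^t\gets G_z^t(\pbf^t,\ybf,\tau_p^t,\lamhat_z^t)$
\STATE $\sbf^t\gets G_s^t(\pbf^t,\ybf,\tau_p^t,\lamhat_z^t)$
\STATE $\tau_s^t\gets
  -\av{\partial_pG_s^t(\pbf^t,\ybf,\tau_p^t,\lamhat_z^t)}$
\STATE $\tau_r^t\gets n/(\|\Abf\|_F^2\,\tau_s^t)$
\STATE $\rbf^t\gets\xbfhat^t+\tau_r^t\Abf^\T\sbf^t$
\STATE $\lamhat_x^t\gets H_x^t(\rbf^t,\tau_r^t)$
\STATE $\xbfhat^{t+1}\gets G_x^t(\rbf^t,\tau_r^t,\lamhat_x^t)$
\STATE $\tau_x^{t+1}\gets
  \tau_r^t\av{\partial_rG_x^t(\rbf^t,\tau_r^t,\lamhat_x^t)}$
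\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{State Evolution Equations} \label{sec:SE}

The recursion starts from a ratio $\beta>0$, random variables
$(X,\Xhat^0)$ and $W$, and $\taubar_x^0=\tau_x^0$. At iteration $t$, let
$\Kbf_p^t$ be $\beta$ times the second-moment matrix of $(X,\Xhat^t)$.
Take $(Z,P^t)\sim\Nor(0,\Kbf_p^t)$ independent of $W$, and put $Y=h(Z,W)$.
The variance of $Z$ is $\sigma^2:=\beta\Exp[X^2]$ for every $t$. The
output update is
\begin{subequations} \label{eq:outSE}
\begin{gather}
  \taubar_p^t=\beta\taubar_x^t, \qquad
  \lambar_z^t=H_z^t(P^t,Y,\taubar_p^t), \\
  \Zhat^t=G_z^t, \qquad S^t=G_s^t, \\
  \taubar_r^t=-1/\Exp[\partial_pG_s^t], \qquad
  \xi_r^t=(\taubar_r^t)^2\,\Exp[(S^t)^2], \\
  \alpha_r^t=\sigma^{-2}\,\Exp\bigl[Z(P^t+\taubar_r^tS^t)\bigr],
  \label{eq:alpha}
\end{gather}
\end{subequations}
where $G_z^t$, $G_s^t$ and $\partial_pG_s^t$ are evaluated at
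$(P^t,Y,\taubar_p^t,\lambar_z^t)$. If $\sigma=0$, then $X=0$ and
$\alpha_r^t$ may be given any value. With $N_0\sim\Nor(0,1)$ independent
of $X$, the input update is
\begin{subequations} \label{eq:inSE}
\begin{gather}
  R^t=\alpha_r^tX+\sqrt{\xi_r^t}\,N_0, \qquad
  \lambar_x^t=H_x^t(R^t,\taubar_r^t), \label{eq:R} \\
  \Xhat^{t+1}=G_x^t, \qquad
  \taubar_x^{t+1}=\taubar_r^t\,\Exp[\partial_rG_x^t],
\end{gather}
\end{subequations}
where $G_x^t$ and $\partial_rG_x^t$ are evaluated at
$(R^t,\taubar_r^t,\lambar_x^t)$. We assume throughout that these equations
are well defined up to the iteration considered. In particular,
$\Exp[\partial_pG_s^t]\ne0$.

These are the equations of \cite[Alg.~2]{KRFU}, with the square in
$\xi_r^t$ restored and ``cov'' read as a second-moment matrix. We have
written $\alpha_r^t$ in integrated form, as in \cite{MV}. To compare the
two forms, recall Stein's identity \cite{Stein}: if $f$ is locally
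absolutely continuous and $\Exp|f'(N_0)|<\infty$, then
\begin{equation} \label{eq:stein}
  \Exp[N_0f(N_0)]=\Exp[f'(N_0)].
\end{equation}
Let $\psi(z,p)=G_s^t(p,h(z,W),\taubar_p^t,\lambar_z^t)$. Suppose that
$\psi$ is locally Lipschitz, that $\partial_p\psi$ is continuous, and that
both partial derivatives are integrable. Write $P^t=\kappa Z+P'$ with $P'$
independent of $Z$. Then $\Exp[ZP^t]=\kappa\sigma^2$, and \eqref{eq:stein}
gives
$\Exp[ZS^t]=\sigma^2(\Exp[\partial_z\psi]-\kappa/\taubar_r^t)$. Hence
$\alpha_r^t=\taubar_r^t\Exp[\partial_z\psi]$, which is the formula in
\cite{KRFU}. The form \eqref{eq:alpha} remains valid when $h$ has jumps.

\subsection{ML Parameter Estimation}

Let $P_X(\cdot|\lambda_x)$ and $P_{Y|Z}(\cdot|\cdot,\lambda_z)$ be
parametric families. The law of $R^t$ is determined by $\lambda_x$ and the
nuisance parameter $\nu=(\alpha_r^t,\xi_r^t)$. The law of $(P^t,Y)$ is
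determined by $\lambda_z$ and $\nu=\Kbf_p^t$. Let $\phi_x$ and $\phi_z$ be
the corresponding log likelihoods, or any other criteria. Given search
sets $\cS_x(\tau)$ and $\cS_z(\tau)$, the ML adaptation functions are
measurable selections
\begin{subequations} \label{eq:ML}
\begin{align}
  H_x^t(\rbf,\tau)&\in\argmax_{\lambda\in\Lambda_x}
    \max_{\nu\in\cS_x(\tau)}\av{\phi_x(\rbf,\lambda,\nu)}, \\
  H_z^t(\pbf,\ybf,\tau)&\in\argmax_{\lambda\in\Lambda_z}
    \max_{\nu\in\cS_z(\tau)}\av{\phi_z(\pbf,\ybf,\lambda,\nu)}.
\end{align}
\end{subequations}
In the SE equations, the averages become expectations.

\section{Convergence and Consistency for Gaussian Matrices}
\label{sec:main}

\subsection{State Evolution with General Adaptation}

\begin{assumption} \label{as:model}
The problems \eqref{eq:model}, indexed by $n$, satisfy the following.
\begin{itemize}
\item[(a)] The entries of $\Abf\in\R^{m\times n}$ are i.i.d.\
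$\Nor(0,1/m)$, and $n/m\to\beta\in(0,\infty)$. The matrices for different
$n$ may have any joint law.
\item[(b)] The vectors $\xbf$, $\xbfhat^0$ and $\wbf$ are deterministic,
with $(\xbf,\xbfhat^0)\emp(X,\Xhat^0)$ and $\wbf\emp W$.
\item[(c)] At least one of the following holds:
(i) $\sigma>0$ and $(\zbf,\ybf)\emp(Z,Y)$ almost surely;
(ii) $h$ has at most linear growth and is continuous at almost every value
of $(Z,W)$.
\end{itemize}
\end{assumption}

Items (a) and (b) are those of \cite{KRFU}. That paper states no
regularity condition on $h$, although its SE equations differentiate
through $h$. Some condition is needed: if $w_i=1/n$ and
$h(z,w)=\mathbf 1\{w>0\}$, then every $y_i$ equals $1$ while $Y=0$. For
$\sigma>0$, condition (i) loses no generality, because it is part of the
conclusion of the theorem. Condition (ii) is easy to check and also covers
the trivial signal $X=0$.

\begin{assumption} \label{as:alg}
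For every $t$, the following hold.
\begin{itemize}
\item[(a)] The functions $G_x^t$, $\partial_rG_x^t$, $G_z^t$, $G_s^t$ and
$\partial_pG_s^t$ are jointly continuous. They grow at most linearly in
$r$ or $(p,y)$, locally uniformly in $(\tau,\lambda)$.
\item[(b)] For all deterministic sequences $\rbf\emp R^t$ and
$\tau\to\taubar_r^t$, we have $H_x^t(\rbf,\tau)\to\lambar_x^t$. Likewise,
$(\pbf,\ybf)\emp(P^t,Y)$ and $\tau\to\taubar_p^t$ imply
$H_z^t(\pbf,\ybf,\tau)\to\lambar_z^t$.
\end{itemize}
\end{assumption}

Item (b) is \cite[Assumption~2(b)]{KRFU}. Item (a) follows from
\cite[Assumption~2(c)]{KRFU}, which asks that these functions be Lipschitz
in the data, and continuous in $(\tau,\lambda)$ uniformly over the data.

\begin{theorem} \label{thm:SE}
Under Assumptions~\ref{as:model} and~\ref{as:alg}, almost surely, for
every fixed $t$,
\begin{align}
  (\zbf,\zbfhat^t,\ybf,\pbf^t)&\emp(Z,\Zhat^t,Y,P^t), \label{eq:limz} \\
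  (\xbf,\rbf^t,\xbfhat^{t+1})&\emp(X,R^t,\Xhat^{t+1}), \label{eq:limx} \\
  (\tau_p^t,\tau_r^t,\lamhat_z^t,\lamhat_x^t)&\to
  (\taubar_p^t,\taubar_r^t,\lambar_z^t,\lambar_x^t). \label{eq:limpar}
\end{align}
\end{theorem}
\emph{Proof:} See Appendix~\ref{sec:pfSE}.

This is \cite[Thm.~2]{KRFU}. The matrices $\Kbf_p^t$ may be singular, and
$\xi_r^t$ may vanish. Constant adaptation functions are allowed, so SE for
non-adaptive GAMP is a special case of what we prove.

\subsection{Consistency with ML Adaptation}

\begin{definition} \label{def:ident}
The family $P_X$ is \emph{identifiable on} a set $\cS$ of pairs
$(\alpha,\xi)$ if, for every $\lambda^*\in\Lambda_x$ and
$(\alpha,\xi)\in\cS$, the only maximizer of
\[
  \lambda\mapsto\max_{\nu\in\cS}
  \Exp\bigl[\phi_x(\alpha X+\sqrt\xi N_0,\lambda,\nu)\bigr]
\]
is $\lambda^*$, where $X\sim P_X(\cdot|\lambda^*)$. The family $P_{Y|Z}$
is \emph{identifiable on} a set $\cS$ of covariance matrices if, for every
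$\lambda^*\in\Lambda_z$ and $\Kbf\in\cS$, the only maximizer of
\[
  \lambda\mapsto\max_{\nu\in\cS}\Exp\bigl[\phi_z(P,Y,\lambda,\nu)\bigr]
\]
is $\lambda^*$, where $(Z,P)\sim\Nor(0,\Kbf)$ and, given $(Z,P)$,
$Y\sim P_{Y|Z}(\cdot|Z,\lambda^*)$.
\end{definition}

\begin{assumption} \label{as:ML}
Assumptions~\ref{as:model} and~\ref{as:alg}(a) hold, and the adaptation
functions are \eqref{eq:ML}. In addition:
\begin{itemize}
\item[(a)] $X\sim P_X(\cdot|\lambda_x^*)$, and $Y$ given $Z$ has law
$P_{Y|Z}(\cdot|Z,\lambda_z^*)$, for some $\lambda_x^*\in\Lambda_x$ and
$\lambda_z^*\in\Lambda_z$.
\item[(b)] The sets $\Lambda_x$, $\Lambda_z$, $\cS_x(\tau)$ and
$\cS_z(\tau)$ are nonempty and compact. The functions $\phi_x$ and
$\phi_z$ are jointly continuous and grow at most quadratically in the
data, locally uniformly in $(\lambda,\nu)$.
\item[(c)] The search sets are continuous in $\tau$ for the Hausdorff
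distance, and the maximizers $\lambar_x^t$ and $\lambar_z^t$ in the SE
equations are unique.
\end{itemize}
\end{assumption}

Item (b) follows from parts (a) and (c) of Definitions 1 and 2 in
\cite{KRFU}, on which the proof of every part of \cite[Thm.~3]{KRFU}
relies. Item (c) spells out two things used in that proof, namely
continuity of the criterion in $\tau$ and uniqueness of its maximizer.
Without uniqueness, the ML rule does not determine the SE recursion.
Without continuity, one could alter $\cS_x$ at the single point
$\taubar_r^t$. This can change $\lambar_x^t$, but it leaves $\lamhat_x^t$
unchanged whenever $\tau_r^t\ne\taubar_r^t$. Constant search sets are
continuous, and so is the choice $\cS_x(\tau)=\{(1,\tau)\}$ made in the
experiments of \cite{KRFU}.

\begin{theorem} \label{thm:ML}
Under Assumption~\ref{as:ML}, the following hold almost surely for every
fixed $t$.
\begin{itemize}
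\item[(a)] The limits \eqref{eq:limz}--\eqref{eq:limpar} are valid.
\item[(b)] If $(\alpha_r^t,\xi_r^t)\in\cS_x(\taubar_r^t)$ and $P_X$ is
identifiable on this set, then $\lamhat_x^t\to\lambar_x^t=\lambda_x^*$.
\item[(c)] If $\Kbf_p^t\in\cS_z(\taubar_p^t)$ and $P_{Y|Z}$ is
identifiable on this set, then $\lamhat_z^t\to\lambar_z^t=\lambda_z^*$.
\end{itemize}
Parts (b) and (c) remain true if their hypotheses hold instead for the
sets $\cS_x(\tau_r^t)$ and $\cS_z(\tau_p^t)$, for all large $n$.
\end{theorem}
\emph{Proof:} See Appendix~\ref{sec:pfML}.

This is \cite[Thm.~3]{KRFU}. The last sentence is included because the
statement there uses $\tau_r^t,\tau_p^t$, while the proof uses their
limits. If (b) and (c) apply at every iteration, then the SE equations are
those of GAMP run with the true parameters. By Theorem~\ref{thm:SE}, the
two algorithms then have the same limiting performance.

\section{Examples} \label{sec:ex}

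Assumption~\ref{as:model}(c) covers both channels simulated in
\cite{KRFU}.

\subsection{Additive Gaussian Noise}

The function $h(z,w)=z+w$ satisfies condition (ii). For noise variance
$v>0$, the sum-product output function is $G_s^t=(y-p)/(\tau_p+v)$. It
satisfies Assumption~\ref{as:alg}(a), although its continuity in $\tau_p$
is not uniform over $(p,y)$. Here $P^t+\taubar_r^tS^t=Y$, so
\eqref{eq:alpha} gives $\alpha_r^t=1$.

\subsection{Poisson Outputs}

Let $Y$ be Poisson with a bounded continuous rate $f(Z)$, and write
$q_k(z)=\Pr(Y>k\mid Z=z)$. This channel is realized by a standard
exponential $W$ and
\[
  h(z,w)=\min\{k\ge0: q_k(z)\le e^{-w}\}.
\]
The Chernoff bound $q_k(z)\le e^{2f(z)-k}$ shows that $h$ grows at most
linearly. Also, $h$ is continuous off the curves $q_k(z)=e^{-w}$, which
have probability zero. Thus condition (ii) holds.

\section{Conclusions and Future Work} \label{sec:concl}

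State evolution for adaptive GAMP follows from a law of large numbers for
finitely many Gaussian vectors, compactness in a fixed dimension and
Stein's identity. Adaptation needs no separate analysis because, once an
outcome is fixed, the estimated parameters are just convergent sequences.
The price of compactness is that the proof gives no rate and does not let
$t$ grow with $n$. It would be interesting to know whether the argument
stays as short for spatially coupled or rotationally invariant matrices.

\appendices

\section{Empirical Convergence} \label{sec:emp}

A chi-square variable with $k$ degrees of freedom has fourth central
moment $12k(k+4)$. By Markov's inequality and Borel--Cantelli, any sequence
of such variables satisfies
\begin{equation} \label{eq:chi}
  \chi^2_{k_n}=k_n+o(k_n+n) \quad \text{almost surely}.
\end{equation}
We also use three standard properties of empirical convergence.

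\begin{lemma} \label{lem:emp}
Let $\thbf\emp\Theta$, where $\thbf$ has $\ell\in\{m,n\}$ rows.
\begin{itemize}
\item[(a)] Let $f_n,f$ be Borel maps such that, for almost every value
$\theta$ of $\Theta$, $\theta_n\to\theta$ implies
$f_n(\theta_n)\to f(\theta)$. If the $f_n$ grow at most quadratically,
uniformly for large $n$, then $\av{f_n(\thbf)}\to\Exp[f(\Theta)]$. If they
grow at most linearly in the same sense, then
$(\thbf,f_n(\thbf))\emp(\Theta,f(\Theta))$.
\item[(b)] If $\|\thbf'-\thbf\|_F=o(\sqrt n)$, then $\thbf'\emp\Theta$.
\item[(c)] Let $\thbf$ be random, with $\thbf\emp\Theta$ almost surely.
For each $n$, let $\gbf\sim\Nor(0,\Ibf_\ell)$ be independent of $\thbf$.
Then $(\thbf,\gbf)\emp(\Theta,N_0)$ almost surely, where
$N_0\sim\Nor(0,1)$ is independent of $\Theta$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) By Skorokhod's representation theorem \cite{Bill}, there are random
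vectors $\Theta_n\to\Theta$ almost surely such that $\Theta_n$ has the
empirical law of $\thbf$. Their second moments converge, so the variables
$\|\Theta_n\|^2$ are uniformly integrable. Hence
$f_n(\Theta_n)\to f(\Theta)$ almost surely and in $L^1$. Under linear
growth, the convergence also holds in $L^2$.

(b) Use Slutsky's lemma and the triangle inequality in $L^2$.

(c) Let $f$ be bounded and Lipschitz, and put
$\bar f(\theta)=\Exp[f(\theta,N_0)]$. Hoeffding's inequality, applied
given $\thbf$, yields
\[
  \Pr\bigl(|\av{f(\thbf,\gbf)}-\av{\bar f(\thbf)}|>\epsilon\bigr)
  \le 2e^{-\ell\epsilon^2/(2\|f\|_\infty^2)}.
\]
Since $\bar f$ is bounded and continuous, Borel--Cantelli gives
$\av{f(\thbf,\gbf)}\to\Exp[f(\Theta,N_0)]$ almost surely. Countably many
such $f$ determine weak convergence. Finally, $\|\gbf\|^2/\ell\to1$ by
\eqref{eq:chi}.
\end{IEEEproof}

In \cite{KRFU}, convergence means that $\av{f(\thbf)}\to\Exp[f(\Theta)]$
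for every $f$ that satisfies a bound
\[
  |f(\theta)-f(\theta')|\le
  L(1+\|\theta\|+\|\theta'\|)\|\theta-\theta'\|.
\]
This follows from $\thbf\emp\Theta$ by part (a). Conversely, these test
functions include $\|\theta\|^2$ and all bounded Lipschitz functions, so
the two notions agree.

\section{The Matrix on the Span of the Iterates} \label{sec:rep}

\begin{lemma} \label{lem:rep}
Let Assumption~\ref{as:model} hold, and fix $T$. For $m,n>T+2$, there are
matrices $\Ubf,\Mbf$ with $T+2$ columns and $\Vbf,\Nbf$ with $T+1$ columns
that have the following properties.
\begin{itemize}
\item[(a)] $\Ubf$ and $\Vbf$ have orthonormal columns. For $t\le T$, the
vector $\xbfhat^t$ is in the range of $\Ubf$ and $\sbf^t$ is in the range
of $\Vbf$. With $\sigma_n=\|\xbf\|/\sqrt m$ and $\ebf_1$ the first
coordinate vector,
\begin{equation} \label{eq:xz}
  \xbf=\sqrt m\,\sigma_n\Ubf\ebf_1, \qquad \zbf=\sigma_n\Mbf\ebf_1.
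\end{equation}
\item[(b)] We have
\begin{align*}
  \sqrt m\,\Abf\Ubf&=\Mbf+\Vbf\Nbf^\T\Ubf, \\
  \sqrt m\,\Abf^\T\Vbf&=\Nbf+\Ubf\Mbf^\T\Vbf.
\end{align*}
\item[(c)] Almost surely, $\|\Abf\|_F^2/n\to1$ and
\[
  (\ybf,\Mbf)\emp(Y,M), \quad
  (\xbf,\xbfhat^0,\Nbf)\emp(X,\Xhat^0,N).
\]
Here $M$ and $N$ are standard Gaussian vectors, independent of $W$ and of
$(X,\Xhat^0)$ respectively, and $Y=h(\sigma M_1,W)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
\emph{Construction.} Start with $\Bbf=\sqrt m\Abf$ and with
$\Ubf,\Vbf,\Mbf,\Nbf$ empty. At each stage, let
$\Pbf=\Ibf-\Ubf\Ubf^\T$ and $\Qbf=\Ibf-\Vbf\Vbf^\T$. Process the vectors
\[
  \xbf,\ \xbfhat^0,\ \sbf^0,\ \xbfhat^1,\ \sbf^1,\ \ldots,\
  \xbfhat^T,\ \sbf^T
\]
in this order. For $\xbf$ or $\xbfhat^t$, apply $\Pbf$ and normalize to
obtain a unit vector $\ubf$. If the projection is zero, normalize the
first nonzero column of $\Pbf$ instead. Append $\ubf$ to $\Ubf$, append
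$\Bbf\ubf$ to $\Mbf$, and subtract $(\Bbf\ubf)\ubf^\T$ from $\Bbf$. For
$\sbf^t$, obtain $\vbf$ in the same way from $\Qbf$. Append $\vbf$ to
$\Vbf$, append $\Bbf^\T\vbf$ to $\Nbf$, and subtract
$\vbf(\Bbf^\T\vbf)^\T$ from $\Bbf$. At every stage,
\begin{equation} \label{eq:decomp}
  \sqrt m\Abf=\Mbf\Ubf^\T+\Vbf\Nbf^\T+\Bbf, \qquad \Bbf=\Qbf\Bbf\Pbf.
\end{equation}
Part (a) holds by construction. Part (b) follows from \eqref{eq:decomp},
since $\Bbf\Ubf=0$ and $\Bbf^\T\Vbf=0$.

\emph{Law of the remainder.} Let $\cF$ be the $\sigma$-field generated by
$\|\Abf\|_F$ and the current $\Ubf,\Vbf,\Mbf,\Nbf$. By \eqref{eq:decomp},
it determines the products of $\Abf$ or $\Abf^\T$ with the vectors already
processed. It therefore determines the next vector and the next direction
$\ubf$ or $\vbf$. We discuss a step with $\ubf$; a step with $\vbf$ is its
transpose.

Given $\cF$, the matrix $\Bbf$ is uniform on a centered sphere of positive
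radius in the space $\cL=\{\Cbf:\Cbf=\Qbf\Cbf\Pbf\}$, with the Frobenius
norm. At the start, this is the rotation invariance of the Gaussian law. A
step reveals the orthogonal projection of $\Bbf$ onto the
$\cF$-measurable subspace $\{\qbf\ubf^\T:\Qbf\qbf=\qbf\}$ of $\cL$. Given
this projection, the remainder is uniform on a sphere in the orthogonal
complement, which is the new $\cL$. So the property persists.

\emph{Each new column is nearly Gaussian.} On an enlarged probability
space, take a fresh $m\times n$ matrix $\Gam'$ with i.i.d.\ $\Nor(0,1)$
entries. Turn its component in $\cL$ to point along $\Bbf$, keeping its
length:
\[
  \Gam=\Gam'-\Qbf\Gam'\Pbf+\Bbf/c, \qquad
  c=\frac{\|\Bbf\|_F}{\|\Qbf\Gam'\Pbf\|_F}.
\]
Given $\cF$, the direction of $\Bbf$ is uniform and independent of
$\Gam'$, so $\Gam$ is again standard Gaussian. Thus
$\gbf=\Gam\ubf\sim\Nor(0,\Ibf_m)$ is independent of $\cF$. Since
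$\Bbf=c\,\Qbf\Gam\Pbf$, the new column is $\Bbf\ubf=c\,\Qbf\gbf$. We claim
that
\begin{equation} \label{eq:near}
  \|\Bbf\ubf-\gbf\|=o(\sqrt n) \quad \text{almost surely}.
\end{equation}
By \eqref{eq:chi}, $\|\Abf\|_F^2/n\to1$ and $\|\gbf\|=O(\sqrt n)$. By
induction on the steps, the earlier columns also have norm $O(\sqrt n)$.
Pythagoras' theorem then gives
\[
  \|\Bbf\|_F^2=m\|\Abf\|_F^2-\|\Mbf\|_F^2-\|\Nbf\|_F^2=mn+o(mn).
\]
The variables $\|\Qbf\Gam'\Pbf\|_F^2$ and $\|\gbf-\Qbf\gbf\|^2$ are
chi-square, with $mn-O(n)$ and $O(1)$ degrees of freedom. So
\eqref{eq:chi} gives $c\to1$ and $\|\gbf-\Qbf\gbf\|=o(\sqrt n)$, which
proves \eqref{eq:near}.

\emph{Proof of (c).} The first column $\Mbf\ebf_1$ is exactly standard
Gaussian, and $\sigma_n\to\sigma$. We have
$(\ybf,\Mbf\ebf_1)\emp(Y,M_1)$ almost surely. In case (i) of
Assumption~\ref{as:model}(c), this holds because
$\Mbf\ebf_1=\zbf/\sigma_n$. In case (ii), apply Lemma~\ref{lem:emp}(c) to
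$(\wbf,\Mbf\ebf_1)$, and then Lemma~\ref{lem:emp}(a) with
$f_n(w,g)=h(\sigma_ng,w)$. At every later step, the current arrays
$(\ybf,\Mbf)$ and $(\xbf,\xbfhat^0,\Nbf)$ are $\cF$-measurable. By
\eqref{eq:near} and Lemma~\ref{lem:emp}(b),(c), each new column adds an
independent $\Nor(0,1)$ coordinate to the limit.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:SE}} \label{sec:pfSE}

Fix $T$, and fix an outcome for which Lemma~\ref{lem:rep}(c) holds. All
arrays and estimated parameters are now deterministic sequences in $n$.
For $t\le T$, define the coordinate vectors
\[
  \abf^t=\Ubf^\T\xbfhat^t/\sqrt m, \qquad
  \bbf^t=\Vbf^\T\sbf^t/\sqrt m.
\]
Their dimensions do not depend on $n$, and $\bbf^{-1}=0$. We have
$\xbfhat^t=\sqrt m\Ubf\abf^t$ and $\sbf^t=\sqrt m\Vbf\bbf^t$. By
Lemma~\ref{lem:rep}(b), the two linear steps of the algorithm are exactly
\begin{align}
  \pbf^t&=\Mbf\abf^t+\sqrt m\,\Vbf
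    \bigl[\tfrac1m\Nbf^\T\xbfhat^t-\tau_p^t\bbf^{t-1}\bigr],
    \label{eq:p} \\
  \rbf^t&=\tau_r^t\Nbf\bbf^t+\sqrt m\,\Ubf
    \bigl[\abf^t+\tau_r^t\tfrac1m\Mbf^\T\sbf^t\bigr].
    \label{eq:r}
\end{align}
We show by induction on $t$ that
\begin{equation} \label{eq:ind}
\begin{gathered}
  (\xbf,\xbfhat^t)\emp(X,\Xhat^t), \qquad \tau_p^t\to\taubar_p^t, \\
  \tfrac1m\Nbf^\T\xbfhat^t-\tau_p^t\bbf^{t-1}\to0,
\end{gathered}
\end{equation}
and we obtain the limits of the theorem along the way. For $t=0$,
\eqref{eq:ind} follows from Lemma~\ref{lem:rep}(c), because
$\frac1m\Nbf^\T\xbfhat^0\to\beta\Exp[N\Xhat^0]=0$. Now assume
\eqref{eq:ind} for some $t\le T$.

\subsection{Output Update}

We prove \eqref{eq:limz}, the limit $\lamhat_z^t\to\lambar_z^t$, and
\begin{equation} \label{eq:half}
\begin{gathered}
  \tau_r^t\to\taubar_r^t, \qquad \|\bbf^t\|^2\to\Exp[(S^t)^2], \\
  \abf^t+\tau_r^t\tfrac1m\Mbf^\T\sbf^t\to\alpha_r^t\sigma\ebf_1.
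\end{gathered}
\end{equation}
By \eqref{eq:xz} and \eqref{eq:ind},
\begin{equation} \label{eq:gram}
\begin{aligned}
  \|\abf^t\|^2&=\tfrac1m\|\xbfhat^t\|^2\to\beta\Exp[(\Xhat^t)^2], \\
  \sigma_na_1^t&=\tfrac1m\xbf^\T\xbfhat^t\to\beta\Exp[X\Xhat^t].
\end{aligned}
\end{equation}
In particular, $\abf^t$ is bounded. Every subsequence of $n$ therefore has
a further subsequence on which $\abf^t$ converges to some $\abf$. None of
the claimed limits involves $\abf$, so it suffices to prove them along
such a subsequence.

By \eqref{eq:p} and \eqref{eq:ind}, $\|\pbf^t-\Mbf\abf^t\|=o(\sqrt n)$.
Hence Lemma~\ref{lem:emp}(a),(b) gives
\begin{equation} \label{eq:jointz}
  (\zbf,\pbf^t,\ybf,\Mbf)\emp(\sigma M_1,\abf^\T M,Y,M).
\end{equation}
The pair $(\sigma M_1,\abf^\T M)$ is independent of $W$, and by
\eqref{eq:gram} its law is $\Nor(0,\Kbf_p^t)$, whatever $\abf$ is. We may
thus call it $(Z,P^t)$. It follows that $(\pbf^t,\ybf)\emp(P^t,Y)$ along
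the full sequence, and Assumption~\ref{as:alg}(b) gives
$\lamhat_z^t\to\lambar_z^t$.

Apply Lemma~\ref{lem:emp}(a) to $G_z^t$, $G_s^t$ and $\partial_pG_s^t$,
taken at the convergent parameters $(\tau_p^t,\lamhat_z^t)$. It shows that
$(\zbfhat^t,\sbf^t)\emp(\Zhat^t,S^t)$ jointly with \eqref{eq:jointz}, and
that $\tau_s^t\to1/\taubar_r^t$. This proves \eqref{eq:limz} and the first
line of \eqref{eq:half}. It also gives
\[
  \abf^t+\tau_r^t\tfrac1m\Mbf^\T\sbf^t\to
  \abf+\taubar_r^t\,\Exp[MS^t].
\]
If $k\ge2$ or $\sigma=0$, then $Y=h(\sigma M_1,W)$ does not involve $M_k$.
Stein's identity \eqref{eq:stein} in the variable $M_k$ gives
\[
  \Exp[M_kS^t]=a_k\Exp[\partial_pG_s^t]=-a_k/\taubar_r^t,
\]
so coordinate $k$ of the limit is zero. If $\sigma>0$, the first
coordinate is $\Exp[M_1(P^t+\taubar_r^tS^t)]$, which equals
$\alpha_r^t\sigma$ by \eqref{eq:alpha}. This proves \eqref{eq:half}.

\subsection{Input Update}

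We prove \eqref{eq:limx}, the limit $\lamhat_x^t\to\lambar_x^t$, and
\eqref{eq:ind} for $t+1$. By \eqref{eq:half}, $\bbf^t$ is bounded. As
before, we may work along a subsequence on which $\bbf^t\to\bbf$. By
\eqref{eq:xz}, \eqref{eq:r} and \eqref{eq:half},
\[
  \|\rbf^t-\alpha_r^t\xbf-\tau_r^t\Nbf\bbf^t\|=o(\sqrt n).
\]
Hence Lemma~\ref{lem:emp}(a),(b) gives
\begin{equation} \label{eq:jointx}
  (\xbf,\rbf^t,\Nbf)\emp(X,\ \alpha_r^tX+\taubar_r^t\bbf^\T N,\ N).
\end{equation}
The Gaussian variable $\taubar_r^t\bbf^\T N$ is independent of $X$, and
its variance is $(\taubar_r^t)^2\|\bbf\|^2=\xi_r^t$, whatever $\bbf$ is.
We may thus call the middle entry $R^t$. It follows that $\rbf^t\emp R^t$
along the full sequence, and Assumption~\ref{as:alg}(b) gives
$\lamhat_x^t\to\lambar_x^t$.

Apply Lemma~\ref{lem:emp}(a) to $G_x^t$ and $\partial_rG_x^t$, taken at
$(\tau_r^t,\lamhat_x^t)$. It shows that $\xbfhat^{t+1}\emp\Xhat^{t+1}$
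jointly with \eqref{eq:jointx}, and that
$\tau_x^{t+1}\to\taubar_x^{t+1}$. This proves \eqref{eq:limx} and
$\tau_p^{t+1}\to\taubar_p^{t+1}$. Finally, by Stein's identity in each
coordinate of $N$,
\begin{align*}
  \tfrac1m\Nbf^\T\xbfhat^{t+1}&\to\beta\,\Exp[N\Xhat^{t+1}] \\
  &=\beta\,\taubar_r^t\,\Exp[\partial_rG_x^t]\,\bbf
   =\taubar_p^{t+1}\bbf.
\end{align*}
This is also the limit of $\tau_p^{t+1}\bbf^t$, so \eqref{eq:ind} holds
for $t+1$.

The induction proves the theorem for $t\le T$ on an event of probability
one. Intersecting these events over $T$ completes the proof.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:ML}} \label{sec:pfML}

For part (a), it suffices to verify Assumption~\ref{as:alg}(b). Let
$\rbf\emp R^t$ and $\tau_n\to\taubar_r^t$, and put
\[
  L_n(\lambda,\nu)=\av{\phi_x(\rbf,\lambda,\nu)}, \quad
  L(\lambda,\nu)=\Exp[\phi_x(R^t,\lambda,\nu)].
\]
By Lemma~\ref{lem:emp}(a),
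\begin{equation} \label{eq:cc}
  L_n(\lambda_n,\nu_n)\to L(\lambda,\nu)
  \quad\text{if } (\lambda_n,\nu_n)\to(\lambda,\nu).
\end{equation}
Let $\lambda_n=H_x^t(\rbf,\tau_n)$, and choose $\nu_n$ so that
$(\lambda_n,\nu_n)$ maximizes $L_n$ on $\Lambda_x\times\cS_x(\tau_n)$. By
compactness and the continuity of $\cS_x$, every subsequence has a further
subsequence on which
$(\lambda_n,\nu_n)\to(\lambda,\nu)\in\Lambda_x\times\cS_x(\taubar_r^t)$.
Any point $(\lambda',\nu')$ of this set is a limit of points
$(\lambda',\nu_n')$ with $\nu_n'\in\cS_x(\tau_n)$. Passing to the limit in
\[
  L_n(\lambda_n,\nu_n)\ge L_n(\lambda',\nu_n')
\]
shows that $(\lambda,\nu)$ maximizes $L$ on the set. By uniqueness,
$\lambda=\lambar_x^t$, and so $\lambda_n\to\lambar_x^t$. The same argument
applies to $H_z^t$, with $(\pbf,\ybf)$ in place of $\rbf$.
Theorem~\ref{thm:SE} now gives (a).

For (b), recall from \eqref{eq:R} that
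$R^t=\alpha_r^tX+\sqrt{\xi_r^t}N_0$ with $X\sim P_X(\cdot|\lambda_x^*)$.
Definition~\ref{def:ident} then says that
$\lambar_x^t=H_x^t(R^t,\taubar_r^t)=\lambda_x^*$. For (c), we have
$(Z,P^t)\sim\Nor(0,\Kbf_p^t)$, and $Y$ given $(Z,P^t)$ has law
$P_{Y|Z}(\cdot|Z,\lambda_z^*)$. So Definition~\ref{def:ident} gives
$\lambar_z^t=\lambda_z^*$. In both cases, the estimates converge by (a).

Finally, suppose that the hypotheses of (b) hold for $\cS_x(\tau_r^t)$ for
all large $n$. Then $H_x^t(R^t,\tau_r^t)=\lambda_x^*$ for these $n$. By
dominated convergence, \eqref{eq:cc} also holds with $L_n=L$, so the
argument for (a) gives $H_x^t(R^t,\tau_r^t)\to\lambar_x^t$. Again
$\lambar_x^t=\lambda_x^*$. The same reasoning applies to (c).
\hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{DMM}
D.~L. Donoho, A.~Maleki, and A.~Montanari, ``Message-passing algorithms
for compressed sensing,'' \emph{Proc. Nat. Acad. Sci.}, vol.~106, no.~45,
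pp. 18914--18919, 2009.

\bibitem{Rangan}
S.~Rangan, ``Generalized approximate message passing for estimation with
random linear mixing,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011;
arXiv:1010.5141.

\bibitem{KRFU}
U.~S. Kamilov, S.~Rangan, A.~K. Fletcher, and M.~Unser, ``Approximate
message passing with consistent parameter estimation and applications to
sparse learning,'' arXiv:1207.3859, 2012.

\bibitem{VS}
J.~P. Vila and P.~Schniter, ``Expectation-maximization Gaussian-mixture
approximate message passing,'' \emph{IEEE Trans. Signal Process.},
vol.~61, no.~19, pp. 4658--4672, 2013.

\bibitem{KMSSZ}
F.~Krzakala, M.~M\'ezard, F.~Sausset, Y.~F. Sun, and L.~Zdeborov\'a,
``Statistical-physics-based reconstruction in compressed sensing,''
\emph{Phys. Rev. X}, vol.~2, 021005, 2012.

\bibitem{Bolt}
E.~Bolthausen, ``An iterative construction of solutions of the TAP
equations for the Sherrington--Kirkpatrick model,'' \emph{Commun. Math.
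Phys.}, vol.~325, no.~1, pp. 333--366, 2014.

\bibitem{BM}
M.~Bayati and A.~Montanari, ``The dynamics of message passing on dense
graphs, with applications to compressed sensing,'' \emph{IEEE Trans. Inf.
Theory}, vol.~57, no.~2, pp. 764--785, 2011.

\bibitem{JM}
A.~Javanmard and A.~Montanari, ``State evolution for general approximate
message passing algorithms, with applications to spatial coupling,''
\emph{Inf. Inference}, vol.~2, no.~2, pp. 115--144, 2013.

\bibitem{FVRS}
O.~Y. Feng, R.~Venkataramanan, C.~Rush, and R.~J. Samworth, ``A unifying
tutorial on approximate message passing,'' \emph{Found. Trends Mach.
Learn.}, vol.~15, no.~4, pp. 335--536, 2022.

\bibitem{BMN}
R.~Berthier, A.~Montanari, and P.-M. Nguyen, ``State evolution for
approximate message passing with non-separable functions,'' \emph{Inf.
Inference}, vol.~9, no.~1, pp. 33--79, 2020.

\bibitem{Yang}
G.~Yang, ``Tensor programs III: Neural matrix laws,'' arXiv:2009.10685,
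2020.

\bibitem{DK}
R.~Dwivedi and T.~Kim, ``Universality of approximate message passing under
a fourth-moment tail condition,'' arXiv:2610.28971, 2026.

\bibitem{NLSS}
S.~Nandy, S.~Lahiry, P.~Sur, and S.~Sen, ``DAIF: A data-driven
intermediate fusion framework for multimodal supervised learning via
approximate message passing,'' arXiv:2608.02769, 2026.

\bibitem{Lu}
Y.~M. Lu, ``Householder Dice: A matrix-free algorithm for simulating
dynamics on Gaussian and random orthogonal ensembles,'' arXiv:2101.07464,
2021.

\bibitem{CLO}
B.~\c{C}akmak, Y.~M. Lu, and M.~Opper, ``A convergence analysis of
approximate message passing with non-separable functions and applications
to multi-class classification,'' in \emph{Proc. IEEE Int. Symp. Inf.
Theory}, 2024.

\bibitem{LW1}
G.~Li and Y.~Wei, ``A non-asymptotic framework for approximate message
passing in spiked models,'' arXiv:2208.03313, 2022.

\bibitem{LW2}
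G.~Li and Y.~Wei, ``A non-asymptotic distributional theory of approximate
message passing for sparse and robust regression,'' arXiv:2401.03923,
2024.

\bibitem{Reeves}
G.~Reeves, ``Dimension-free bounds for generalized first-order methods via
Gaussian coupling,'' arXiv:2508.10782, 2025.

\bibitem{Wald}
A.~Wald, ``Note on the consistency of the maximum likelihood estimate,''
\emph{Ann. Math. Statist.}, vol.~20, no.~4, pp. 595--601, 1949.

\bibitem{MV}
M.~Mondelli and R.~Venkataramanan, ``Approximate message passing with
spectral initialization for generalized linear models,'' in \emph{Proc.
AISTATS}, 2021.

\bibitem{Stein}
C.~M. Stein, ``Estimation of the mean of a multivariate normal
distribution,'' \emph{Ann. Statist.}, vol.~9, no.~6, pp. 1135--1151, 1981.

\bibitem{Bill}
P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd~ed.
New York: Wiley, 1999.

\end{thebibliography}

\end{document}
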